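\documentclass[11pt, oneside]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand\Ex{{\mathbb E}}
\newcommand\cP{{\mathcal P}}
\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\bra[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of Poisson statistics for beta ensembles at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nakano and Trinh proved that when $\beta N \to const \in (0,\infty)$, the particles of a beta ensemble near any fixed point of the real line form a Poisson process in the limit, with an intensity given by a self-consistent equation. We give a short proof under the same hypotheses. It is based on the density of one particle conditioned on all the others, which is bounded uniformly in the configuration. No large deviation principle, estimate of partition functions or correlation function is used, and the law of large numbers is obtained along the way.

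\medskip
\noindent{\bf Keywords: } beta ensembles ; high temperature ; conditional density ; Poisson statistics

\medskip
\noindent{\bf AMS Subject Classification: } Primary 60F05; Secondary 60B20, 60G55
\end{abstract}

\section{Introduction}

Let $V \colon \R \to \R$ be a continuous potential with
\begin{equation}\label{growth}
	\lim_{x \to \pm\infty} \frac{V(x)}{\log(1+x^2)} = \infty .
\end{equation}
The beta ensemble at inverse temperature $\beta > 0$ is the random vector $(\lambda_1, \dots, \lambda_N) \in \R^N$ with density
\begin{equation}\label{ensemble}
	\frac{1}{Z_{\beta,N}} \prod_{i<j} |\lambda_i - \lambda_j|^\beta \prod_{i=1}^N e^{-V(\lambda_i)} .
\end{equation}
We work at high temperature: $\beta$ depends on $N$, and $\beta N \to 2c \in (0,\infty)$ as $N \to \infty$.

The global behavior in this regime is described by a free energy. Let $\alpha$ be the probability measure with density proportional to $e^{-V}$, and let $H(\cdot\,|\,\cdot)$ be the relative entropy. For a probability measure $\nu$ on $\R$, put
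\[
	H_c(\nu) = H(\nu|\alpha) - c \iint \log|x-y| \, d\nu(x) d\nu(y)
\]
if $H(\nu|\alpha) < \infty$, and $H_c(\nu) = \infty$ otherwise. By the large deviation principle (LDP) of Garc\'ia-Zelada \cite{GZ} and of Liu and Wu \cite{LW}, the empirical distribution $L_N = N^{-1}\sum_{i=1}^N \delta_{\lambda_i}$ converges to the minimizer of $H_c$, called the equilibrium measure.

The local behavior near a point $E \in \R$ is recorded by the point process
\[
	\xi_N(E) = \sum_{i=1}^N \delta_{N(\lambda_i - E)} .
\]
For quadratic $V$, where a tridiagonal matrix model is available, its Poisson limit was found by Benaych-Georges and P\'ech\'e \cite{BP}, and a second proof appeared in \cite{NT18}. Nakano and Trinh \cite{NT20} then treated general potentials. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem~1.2]{NT20}}]\label{thm:main}
Let $V$ be continuous and satisfy \eqref{growth}, and let $\beta N \to 2c \in (0,\infty)$.
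\begin{itemize}
\item[\rm(i)] The functional $H_c$ has a unique minimizer $\mu_c$. It has a continuous positive density $\rho_c$, and for some constant $Z_c$,
\begin{equation}\label{self-consistent}
	\rho_c(x) = \frac{1}{Z_c} e^{-V(x) + 2c \int \log|x-y| \rho_c(y) dy}, \quad x \in \R .
\end{equation}
\item[\rm(ii)] For every $E \in \R$, the process $\xi_N(E)$ converges in distribution to the Poisson point process on $\R$ of constant intensity $\rho_c(E)$.
\end{itemize}
\end{theorem}

The proof in \cite{NT20} takes the convergence of $L_N$ from the LDP. It bounds exponential moments by a decoupling inequality, finds the limit of $Z_{\beta,N}/Z_{\beta,N-1}$, and then proves convergence and bounds for correlation functions of every order. Lambert \cite{Lambert} extended the theorem to general interactions on manifolds, and to the edge. His proof is the closest to ours. By adding one-body terms he gives the interaction a sign, which makes the upper bound for partition functions immediate. It still passes through the LDP, ratios of partition functions, exponential moments and all correlation functions. Correlation functions are also the tool in \cite{PPT24, PPT25, Thoma}, which reach lower temperatures for bounded kernels or for Coulomb gases.

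We use instead the conditional density $p_N$ of $\lambda_N$ given $\lambda_1, \dots, \lambda_{N-1}$. In \cite{Lambert, NT20}, exponential moments are needed because $\prod_{j<N} |x - \lambda_j|^\beta$ is large when some particles are far away. In $p_N(x)$, the factor responsible for this cancels against the normalization. What is left is a bounded function of the empirical distribution, viewed as a measure on the circle $\R \cup \{\infty\}$. Conditioning on all particles but one then yields both parts of the theorem. First, it shows that every limit of $L_N$ solves \eqref{self-consistent}. Second, it shows that each particle multiplies the Laplace functional of $\xi_N(E)$ by $1 - a/N + o(1/N)$, with a constant $a$, as independent particles would.

\begin{remark}
Several ideas are borrowed. The sign-definite kernel, and the truncation of its singularity against a bound on the density, are used in \cite{Lambert}; the truncation is also in \cite{NT20}. The passage to the circle follows Hardy \cite{Hardy}. Lemma~\ref{lem:minimizer} is the usual convexity argument for the free energy. The second moment computation in Lemma~\ref{lem:LLN} adapts Chatterjee's derivation of mean-field equations \cite{Chatterjee}, and the study of random limit points of mean-field systems goes back to Messer and Spohn \cite{MS}. Poisson approximation by successive conditioning goes back to Freedman \cite{Freedman} and Serfling \cite{Serfling}. Conditional densities are used to compare Gibbs point processes in \cite{SS}, and to study Coulomb gases in \cite{Thoma}. No result of these papers is assumed below. In particular, the LDP is neither used nor reproved.
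\end{remark}

Section~2 computes and bounds $p_N$. Parts (i) and (ii) of Theorem~\ref{thm:main} are proved in Sections~3 and~4.

\section{Conditional densities}

\subsection{The logarithmic kernel on the circle}

Identify $\T = \R \cup \{\infty\}$ with the circle $\R/\pi\mathbb Z$ by $x = \tan\theta$. The uniform probability measure $\sigma$ on $\T$ has the density $\sigma(x) = 1/(\pi(1+x^2))$ on $\R$. The space $\cP(\T)$ of probability measures on $\T$ is compact in the weak topology, which we metrize by the bounded Lipschitz distance. We write $\bra{\nu, f} = \int f d\nu$.

For $x = \tan\theta$ and $y = \tan\phi$, let $g(x,y) = \log|\sin(\theta - \phi)| \in [-\infty, 0]$. With $\ell(x) = \frac12\log(1+x^2)$, we have
\begin{equation}\label{split}
	\log|x-y| = g(x,y) + \ell(x) + \ell(y), \quad x, y \in \R .
\end{equation}
For $K > 0$, the function $g_K = g \vee (-K)$ is continuous on $\T^2$. The number
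\[
	\varepsilon_K = \int (g_K - g)(x,y) \, d\sigma(y)
\]
does not depend on $x$, by rotation invariance. It tends to $0$ as $K \to \infty$, because $\log|\sin|$ is integrable. For $\nu \in \cP(\T)$, let
\[
	U_\nu(x) = \int g(x,y) \, d\nu(y), \qquad U_\nu^K(x) = \int g_K(x,y) \, d\nu(y) .
\]
Then $U_\nu \le U_\nu^K \le 0$, and $U_\nu^K(x)$ is jointly continuous in $(x,\nu)$. The definition of $\varepsilon_K$ and Tonelli's theorem give
\begin{align}
	\bra{\sigma, U_\nu^K - U_\nu} &= \varepsilon_K && \text{for every $\nu \in \cP(\T)$,} \label{L1}\\
	\sup_{\T} \, (U_\nu^K - U_\nu) &\le M\varepsilon_K && \text{if $\nu \le M\sigma$ for a constant $M$.} \label{sup}
\end{align}
In the second case $U_\nu$ is therefore bounded and continuous on $\T$.

\subsection{A uniform bound}

Let $t_N = \beta(N-1)$ and $J = \{t_N : N \ge 2\} \cup \{2c\}$, a compact subset of $(0,\infty)$. Put $\kappa = 1 \vee \max J$. The assumptions on $V$ provide a constant $A$ such that
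\begin{equation}\label{weight}
	e^{-V(x) + \kappa\ell(x)} \le A\sigma(x), \quad x \in \R .
\end{equation}
For $(t,\nu) \in J \times \cP(\T)$, define
\[
	p_{t,\nu}(x) = \frac{e^{-V(x) + t\ell(x) + tU_\nu(x)}}{W(t,\nu)}, \qquad
	W(t,\nu) = \int_\R e^{-V + t\ell + tU_\nu} dx .
\]

\begin{lemma}\label{lem:bound}
The function $W$ is positive and continuous on $J \times \cP(\T)$, and for $f \in C(\T)$, the integral $\int f p_{t,\nu} \, dx$ is continuous in $(t,\nu)$. There is a constant $D$ such that $p_{t,\nu}(x) \le D\sigma(x)$ for all $t$, $\nu$ and $x$.
\end{lemma}

\begin{proof}
The integral $\int f e^{-V + t\ell + tU_\nu^K} dx$ is continuous in $(t,\nu)$, by \eqref{weight} and dominated convergence. The exponential is $1$-Lipschitz on $(-\infty, 0]$, so by \eqref{L1} and \eqref{weight}, replacing $U_\nu^K$ by $U_\nu$ changes this integral by at most $\|f\|_\infty A\kappa\varepsilon_K$. Hence $\int f e^{-V + t\ell + tU_\nu} dx$ is continuous, as a uniform limit of continuous functions. Also $W > 0$, since $U_\nu$ is finite almost everywhere by \eqref{L1}. By compactness $\min W > 0$, and we can take $D = A/\min W$.
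\end{proof}

Let $L_N' = (N-1)^{-1}\sum_{j<N} \delta_{\lambda_j}$. By \eqref{split}, the density \eqref{ensemble}, as a function of $\lambda_N = x$, is proportional to
\[
	e^{-V(x)} \prod_{j<N} |x - \lambda_j|^\beta
	= e^{-V(x) + t_N\ell(x) + t_N U_{L_N'}(x)} \prod_{j<N} e^{\beta\ell(\lambda_j)} .
\]
The last product does not involve $x$. Thus the conditional density of $\lambda_N$ given $\lambda_1, \dots, \lambda_{N-1}$ is
\begin{equation}\label{conditional}
	p_N(x) := p_{t_N, L_N'}(x) \le D\sigma(x) .
\end{equation}
By symmetry, the law of each $\lambda_i$ is at most $D\sigma$.

\section{The equilibrium measure}

Call $\mu \in \cP(\T)$ a \emph{fixed point} if $d\mu = p_{2c,\mu}(x) dx$. We first check that a fixed point must be the minimizer of $H_c$. We then deduce from \eqref{conditional} that every limit of $L_N$ is a fixed point. This gives the existence of the minimizer, its equation and the law of large numbers at once.

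\subsection{Fixed points}

\begin{lemma}\label{lem:minimizer}
If $\mu$ is a fixed point, then $\mu$ is the unique minimizer of $H_c$. In particular, there is at most one fixed point.
\end{lemma}

\begin{proof}
Since $\mu \le D\sigma$, the function $U_\mu$ is bounded and $\bra{\mu,\ell} < \infty$. As
\[
	\log\frac{d\mu}{d\alpha} = 2c\,(\ell + U_\mu) + b
\]
for a constant $b$, the entropy $H(\mu|\alpha)$ is finite.

Let $\nu$ be any probability measure with $H(\nu|\alpha) < \infty$. Apply the inequality $uv \le u\log u + e^v$, with $u$ the density of $\nu$ with respect to $\alpha$, and then of $\nu \otimes \nu$ with respect to $\alpha \otimes \alpha$. This gives
\[
	\bra{\nu,\ell} \le H(\nu|\alpha) + \bra{\alpha, e^\ell}, \qquad
	\tfrac12\bra{\nu \otimes \nu, |g|} \le 2H(\nu|\alpha) + \bra{\alpha \otimes \alpha, e^{|g|/2}} .
\]
Both bounds are finite, by \eqref{weight} and the integrability of $|\sin|^{-1/2}$. So $H_c(\nu)$ is well defined and finite, and $g$ is integrable for $(\mu+\nu)^{\otimes 2}$. Write $G(\nu,\mu) = \iint g \, d\nu d\mu$. By \eqref{split} and the formula for $d\mu/d\alpha$,
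\begin{align*}
	H_c(\nu) &= H(\nu|\alpha) - 2c\bra{\nu,\ell} - c\,G(\nu,\nu) \\
	&= H(\nu|\mu) + 2c\,G(\nu,\mu) - c\,G(\nu,\nu) + b .
\end{align*}
Subtracting the same identity for $\nu = \mu$, we get
\[
	H_c(\nu) - H_c(\mu) = H(\nu|\mu) - c\,G(\eta,\eta), \qquad \eta = \nu - \mu .
\]

Since $H(\nu|\mu) > 0$ for $\nu \ne \mu$, it remains to recall why $G(\eta,\eta) \le 0$. For $0 < r < 1$, in the angle variables,
\[
	\iint \log|1 - re^{2i(\theta-\phi)}| \, d\eta(\theta) d\eta(\phi)
	= -\sum_{k \ge 1} \frac{r^k}{k} \Big| \int e^{2ik\theta} d\eta(\theta) \Big|^2 \le 0 .
\]
The integrand on the left lies between $g$ and $\log 2$, because $|1-z| \le 2|1-rz|$ for $|z| = 1$. It tends to $g + \log 2$ as $r \to 1$. As $\eta$ has total mass zero, dominated convergence gives $G(\eta,\eta) \le 0$.
\end{proof}

\subsection{Law of large numbers}

\begin{lemma}\label{lem:LLN}
A fixed point $\mu_c$ exists, and both $L_N$ and $L_N'$ converge to $\mu_c$ in $\cP(\T)$, in probability.
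\end{lemma}

\begin{proof}
Fix $f \in C(\T)$, and let
\[
	\Phi(t,\nu) = \int f p_{t,\nu} \, dx, \qquad F(\nu) = \bra{\nu,f} - \Phi(2c,\nu) .
\]
By Lemma~\ref{lem:bound} and compactness, $\Phi$ and $F$ are bounded and uniformly continuous. The distance between $L_N$ and $L_N'$ is at most $2/N$. Using symmetry in the first line and \eqref{conditional} in the third, we obtain
\begin{align*}
	\Ex[F(L_N)\bra{L_N,f}] &= \Ex[F(L_N) f(\lambda_N)] \\
	&= \Ex[F(L_N') f(\lambda_N)] + o(1) \\
	&= \Ex[F(L_N') \Phi(t_N, L_N')] + o(1) \\
	&= \Ex[F(L_N) \Phi(2c, L_N)] + o(1) .
\end{align*}
This says that $\Ex[F(L_N)^2] \to 0$.

As $\cP(\T)$ is compact, any subsequence of $\{L_N\}$ has a further subsequence converging in distribution to a random measure $L$. Then $\Ex[F(L)^2] = 0$. Letting $f$ run through a countable dense subset of $C(\T)$, we see that $L$ is almost surely a fixed point. So a fixed point $\mu_c$ exists, and $L = \mu_c$ almost surely by Lemma~\ref{lem:minimizer}. Hence $L_N$, and with it $L_N'$, converges to $\mu_c$ in probability.
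\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}

By Lemmas~\ref{lem:minimizer} and~\ref{lem:LLN}, the measure $\mu_c$ is the unique minimizer of $H_c$, and it has the density $\rho_c := p_{2c,\mu_c}$. Since $\mu_c \le D\sigma$, the function $U_{\mu_c}$ is bounded and continuous, so $\rho_c$ is continuous and positive. By \eqref{split}, for every $x \in \R$,
\[
	\ell(x) + U_{\mu_c}(x) = \int \log|x-y| \rho_c(y) dy - \bra{\mu_c,\ell} .
\]
Thus the definition of $\rho_c$ is the equation \eqref{self-consistent}, with $Z_c = W(2c,\mu_c) e^{2c\bra{\mu_c,\ell}}$. \qed

\section{Local Poisson statistics}

Point processes $\xi_N$ on $\R$ converge in distribution to $\xi$, for the vague topology, if and only if $\Ex[e^{-\bra{\xi_N,f}}] \to \Ex[e^{-\bra{\xi,f}}]$ for all continuous $f \ge 0$ of compact support \cite[Theorem~4.11]{Kallenberg}. Theorem~\ref{thm:main}(ii) therefore takes the following form.

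\begin{theorem}\label{thm:local}
For $E \in \R$ and continuous $f \ge 0$ of compact support,
\[
	\Ex\big[e^{-\bra{\xi_N(E), f}}\big] \to \exp\Big( -\rho_c(E) \int (1 - e^{-f(u)}) du \Big) .
\]
\end{theorem}

The left side is the expectation of a product with one factor for each particle. We remove the factors one at a time, using the fact that $p_N$ is nearly deterministic close to $E$.

\begin{lemma}\label{lem:local}
If a sequence of real numbers $x_N$ tends to $E$, then $\Ex|p_N(x_N) - \rho_c(E)| \to 0$.
\end{lemma}

\begin{proof}
The mean measure of $L_N'$ is the law of $\lambda_1$. Both this law and $\mu_c$ are at most $D\sigma$, so \eqref{sup} gives
\[
	\Ex|U_{L_N'}(x_N) - U_{\mu_c}(E)| \le 2D\varepsilon_K + \Ex|U_{L_N'}^K(x_N) - U_{\mu_c}^K(E)| .
\]
For fixed $K$, the last term tends to $0$ by Lemma~\ref{lem:LLN}, since $U_\nu^K(x)$ is bounded and continuous in $(x,\nu)$. Letting $K \to \infty$ afterwards, we find that $U_{L_N'}(x_N) \to U_{\mu_c}(E)$ in probability. As $V$, $\ell$ and $W$ are continuous and $W > 0$, it follows that $p_N(x_N) \to p_{2c,\mu_c}(E) = \rho_c(E)$ in probability. The convergence holds in $L^1$ because $0 \le p_N \le D$.
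\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:local}}]
Put $h = 1 - e^{-f}$ and $a = \rho_c(E) \int h(u) du$. Let
\[
	Y_i = 1 - h(N(\lambda_i - E)) \in [0,1], \qquad m_k = \Ex[Y_1 \cdots Y_k], \qquad m_0 = 1 .
\]
We have to show that $m_N \to e^{-a}$. By \eqref{conditional},
\[
	\Ex[Y_N \mid \lambda_1, \dots, \lambda_{N-1}] = 1 - \frac1N \int h(u) \, p_N\Big(E + \frac uN\Big) du .
\]
For $1 \le k \le N$, symmetry gives $m_k = \Ex[Y_1 \cdots Y_{k-1} Y_N]$. Conditioning on $\lambda_1, \dots, \lambda_{N-1}$, we get
\[
	\Big| m_k - \Big(1 - \frac aN\Big) m_{k-1} \Big| \le \frac{\delta_N}{N}, \qquad
	\delta_N := \int h(u) \, \Ex\Big| p_N\Big(E + \frac uN\Big) - \rho_c(E) \Big| du .
\]
For $N \ge a$ we have $0 \le 1 - a/N \le 1$, and these $N$ inequalities combine to give
\[
	\Big| m_N - \Big(1 - \frac aN\Big)^N \Big| \le \delta_N .
\]
Finally, $\delta_N \to 0$ by Lemma~\ref{lem:local} and dominated convergence, the integrand being at most $Dh$. Hence $m_N \to e^{-a}$.
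\end{proof}

\begin{remark}
The same lines prove the joint limits stated at the end of \cite{NT20}. Suppose that $E_N \to E$, $E_N' \to E'$ and $N|E_N - E_N'| \to \infty$. Take two test functions $f_1, f_2$ and put $h_j = 1 - e^{-f_j}$. For large $N$ the two rescaled supports are disjoint, so the joint Laplace functional is $\Ex[Y_1 \cdots Y_N]$ with
\[
	Y_i = 1 - h_1(N(\lambda_i - E_N)) - h_2(N(\lambda_i - E_N')) .
\]
The recursion now holds with $a = \rho_c(E) \int h_1 + \rho_c(E') \int h_2$, and with the sum of the two corresponding errors as $\delta_N$. Thus $\xi_N(E_N)$ and $\xi_N(E_N')$ converge jointly to independent Poisson processes of intensities $\rho_c(E)$ and $\rho_c(E')$.
\end{remark}

\end{document}
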